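\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem*{DefKFS}{K\"othe function space}
\newtheorem*{DefHLP}{Hardy-Littlewood property}
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\title[The Hardy-Littlewood property and derivatives of semigroups]
{Sharp characterizations of the Hardy-Littlewood property by derivatives of the inverse Gaussian semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
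\keywords{Hardy-Littlewood property, maximal operators, inverse Gauss measure, UMD lattices}
\subjclass[2020]{42B25, 46B42, 60G46}

\begin{document}

\begin{abstract}
We show that the maximal operator of any time derivative of the inverse Gaussian heat or Poisson semigroup characterizes the Hardy-Littlewood property. Its norm lies between the square root and the first power of the Hardy-Littlewood constant, and both exponents are optimal. For the heat semigroup, a derivative of order $\alpha>0$ and a lattice with this property, the norm is bounded in the dimension $n$ if the lattice is UMD, and has exact order $n^{\alpha/2}$ otherwise.
\end{abstract}

\maketitle

\section{Introduction}

The \textit{inverse Gauss measure} on $\Rn$ has density $\gamma_{-1}(x)=\pi^{n/2}e^{|x|^2}$. Its natural Laplacian is the positive self-adjoint operator $\CA$ on $L^2(\Rn,\gamma_{-1})$ that acts on $C_c^\infty(\Rn)$ as $-\frac12\Delta-x\cdot\nabla$. The heat semigroup $T_t=e^{-t\CA}$ is symmetric and Markovian, and its kernel with respect to $dy$ is
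$$
T_t(x,y)=\frac{1}{\pi^{n/2}(e^{2t}-1)^{n/2}}\exp\Big(-\frac{|y-e^tx|^2}{e^{2t}-1}\Big).
$$
The Poisson semigroup $P_t=e^{-t\sqrt\CA}$ satisfies
\begin{equation}\label{sub}
P_t=\frac{t}{2\sqrt\pi}\int_0^\infty\frac{e^{-t^2/4u}}{u^{3/2}}T_u\,du
=\frac{1}{2\sqrt\pi}\int_0^\infty\frac{e^{-1/4u}}{u^{3/2}}T_{t^2u}\,du .
\end{equation}
Harmonic analysis for $\CA$ goes back to Salogni \cite{Sa}, and scalar variational estimates are found in \cite{AB}. Lattice-valued maximal operators were studied by Betancor, Castro and De Le\'on-Contreras \cite{BCL}, after the Gaussian work of Harboure, Torrea and Viviani \cite{HTV}. We need the following notions.

\begin{DefKFS}
This is a Banach space $X\ne\{0\}$ of real, locally integrable functions on a $\sigma$-finite measure space $\Omega$. It contains the indicators of sets of finite measure, and $|u|\le|v|$, $v\in X$, imply $u\in X$ and $\|u\|\le\|v\|$. It has the Fatou property if $0\le u_j\uparrow u$ and $\sup\|u_j\|<\infty$ imply $u\in X$ and $\|u\|=\sup\|u_j\|$.
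\end{DefKFS}

Let $g$ be an $X$-valued function of independent uniform signs $\eps_1,\dots,\eps_L$. Let $E_k$ denote conditional expectation on $\CF_k=\sigma(\eps_1,\dots,\eps_k)$. We call $g_k=E_kg$ a \textit{dyadic martingale} and write $g_k-g_{k-1}=\eps_kv_k(\eps_1,\dots,\eps_{k-1})$. With maxima taken pointwise on $\Omega$, put
$$
Mg=\max_{0\le k\le L}E_k|g|,\qquad Dg=\max_{1\le k\le L}|v_k| .
$$
For $1<p<\infty$, let $\hh_p(X)$ and $\dd_p(X)$ be the suprema over $L$ of the norms of $M$ and $D$ on $L^p_X(\{\pm1\}^L)$. Since $|v_k|\le E_{k-1}|g|$, we have $1\le\dd_p(X)\le\hh_p(X)$.

\begin{DefHLP}
$X$ has this property if $\hh_p(X)<\infty$ for some, equivalently every, $1<p<\infty$.
\end{DefHLP}

When $X$ has the Fatou property, this is equivalent to the boundedness of the lattice Hardy-Littlewood operator $\mathcal M^X$ on $L^p_X(\Rn,dx)$, and also to its weak type $(1,1)$ (\cite{GMT}, \cite[Section 3]{DKK}). For $S\in\{T,P\}$ and $\alpha\ge0$ we set
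$$
S_{*,\alpha}f(x,\omega)=\sup_{t>0}\big|t^\alpha\partial_t^\alpha S_t(f(\cdot,\omega))(x)\big| .
$$
For $k-1<\alpha<k$, $k\in\mathbb N$, the derivative is that of Weyl,
$$
\partial_t^\alpha u(t)=\frac1{\Gamma(k-\alpha)}\int_0^\infty u^{(k)}(t+s)s^{k-\alpha-1}\,ds .
$$
We write $\|S_{*,\alpha}\|_{p,X,n}$ for the norm on $L^p_X(\Rn,\gamma_{-1})$.

Theorems 1.2 and 1.3 of \cite{BCL} characterize the Hardy-Littlewood property through $S_{*,0}$. For $\alpha>0$ they give only its sufficiency, and for the heat semigroup they require $\alpha\le1$. Our first result is a characterization for every order.

\begin{Th}\label{ThA}
Let $X$ be a K\"othe function space with the Fatou property, $1<p<\infty$, $\alpha>0$ and $S\in\{T,P\}$. The following are equivalent.
\begin{itemize}
\item[$(a)$] $X$ has the Hardy-Littlewood property.
\item[$(b)$] $S_{*,\alpha}$ is bounded on $L^p_X(\Rn,\gamma_{-1})$.
\item[$(c)$] $S_{*,\alpha}f(x)\in X$ for a.e. $x$, whenever $f\in L^p_X(\Rn,\gamma_{-1})$.
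\item[$(d)$] $S_{*,\alpha}f(x)\in X$ for a.e. $x$, whenever $f\in L^1_X(\Rn,\gamma_{-1})$.
\end{itemize}
They are implied by the next assertion, and are equivalent to it if $S=P$ or $\alpha\le1$.
\begin{itemize}
\item[$(e)$] $S_{*,\alpha}$ is bounded from $L^1_X(\Rn,\gamma_{-1})$ into $L^{1,\infty}_X(\Rn,\gamma_{-1})$.
\end{itemize}
\end{Th}

The implication $(a)\Rightarrow(e)$ is taken from \cite{BCL}. We do not assert it for $S=T$ and $\alpha>1$. The next theorem gives the optimal quantitative form of $(a)\Leftrightarrow(b)$.

\begin{Th}\label{ThB}
With the hypotheses of Theorem \ref{ThA},
$$
c_\alpha\,\hh_p(X)^{1/2}\le\|S_{*,\alpha}\|_{p,X,n}\le C_{n,p,\alpha}\,\hh_p(X).
$$
For every choice of $n,p,\alpha$ and $S$, each inequality is attained, up to constants, along a sequence of finite dimensional spaces $X$ with $\hh_p(X)\to\infty$.
\end{Th}

We also determine the dependence on $n$ for each individual lattice.

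\begin{Th}\label{ThC}
Assume in addition that $X$ has the Hardy-Littlewood property. Then
$$
\|P_{*,\alpha}\|_{p,X,n}\le C_\alpha\hh_p(X),\qquad
\|T_{*,\alpha}\|_{p,X,n}\le C_{p,\alpha}\,n^{\alpha/2}\hh_p(X).
$$
Moreover, with constants depending only on $X,p,\alpha$,
\begin{itemize}
\item[$(i)$] $\|T_{*,\alpha}\|_{p,X,n}\approx1$ if $X$ is UMD;
\item[$(ii)$] $\|T_{*,\alpha}\|_{p,X,n}\approx n^{\alpha/2}$ if $X$ is not UMD.
\end{itemize}
\end{Th}

The closest converse result we know is that of Jia and Yan \cite{JY}. It concerns a Banach function lattice over $\Rn$ and the Maz'ya-Shaposhnikova maximal operator, whose kernel is odd. They show that boundedness of this operator implies that of the Hardy-Littlewood operator, with a bound involving the fifth power of the norm. Their mechanism, an average over signs that costs the square root of an overlap, is also behind Section \ref{quad}.

The upper bound in Theorem \ref{ThC}$(i)$ is a consequence of Xu's sectorial maximal theorem \cite{Xu}, and $(ii)$ shows that the UMD hypothesis there cannot be weakened. To prove $(ii)$ we use a lattice-valued version of Lerner's theorem \cite{Le} that the maximal inequality passes from a $q$-concave function space to its associate.

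We shall see that $\|S_{*,\alpha}\|_{p,X,n}$ is comparable to $\dd_p(X)$ in fixed dimension. Theorem \ref{ThB} therefore rests on the following martingale result.

\begin{Th}\label{ThD}
Let $1<p<\infty$.
\begin{itemize}
\item[$(i)$] $\hh_p(X)\le C\,\dd_p(X)^2$ for every K\"othe function space $X$, with $C$ absolute.
\item[$(ii)$] For every integer $N\ge8$ there are finite dimensional K\"othe function spaces $X_N$ and $Y_N$ such that, with constants depending only on $p$,
$$
\hh_p(X_N)\approx\dd_p(X_N)^2\approx N,\qquad \hh_p(Y_N)\approx\dd_p(Y_N)\approx N .
$$
\end{itemize}
\end{Th}

Sharp quadratic relations for a different pair of constants, in general Banach spaces, were found by Lorist and van Neerven \cite{LvN}.

Below, $c$ and $C$ may depend on $p$ and on the order of differentiation. Any dependence on $n$ or $X$ is shown by a subscript.

\section{Proof of Theorem \ref{ThD}}

We begin with a form of Burkholder's good-$\lambda$ extrapolation \cite{Bu}.

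\begin{Lem}\label{extra}
Let $X\subset Y$ be K\"othe function spaces and $\eta>0$. Suppose that $\PP(\|Dg\|_Y\le K)\ge\eta$ for all dyadic martingales with $\|g\|_{L^\infty_X}\le1$. Then $\|Dg\|_{L^p_Y}\le C_{\eta}K\|g\|_{L^p_X}$ for all dyadic martingales. In particular, $\dd_p(X)\approx\dd_2(X)$.
\end{Lem}

\begin{proof}
One-step martingales give $\|v\|_Y\le K\|v\|_X$. Fix $\lambda,\delta>0$. Let $\rho$ be the first $k$ with $\|\max_{i\le k}|v_i|\|_Y>\lambda$. Let $\tau$ be the first $k$ with $\|g_k\|_X>\delta\lambda$ or $\|v_{k+1}\|_X>2\delta\lambda$. Conditionally on $\CF_\rho$, the sum $h=\sum_{\rho<k\le\tau}\eps_kv_k$ is a dyadic martingale, and $\|h\|_X\le4\delta\lambda$.

If $g^*:=\max_k\|g_k\|_X\le\delta\lambda$, then $\tau=\infty$ and $\|Dg\|_Y\le\lambda+2K\delta\lambda+\|Dh\|_Y$. Hence
$$
\PP\big(\|Dg\|_Y>(1+6K\delta)\lambda,\ g^*\le\delta\lambda\big)\le(1-\eta)\PP(\|Dg\|_Y>\lambda).
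$$
Take $\delta=c_\eta/K$ with $(1+6c_\eta)^p(1-\eta)<1$, integrate against $\lambda^{p-1}d\lambda$, and apply Doob's inequality to $g^*$.
\end{proof}

\subsection{The quadratic estimate}\label{quad}

\begin{Lem}\label{self}
Let $1<r<\infty$. Suppose that for all $L$ and all $0\le h_k\in L^p_X(\{\pm1\}^L)$,
\begin{equation}\label{kappa}
\Big\|\max_{0\le k\le L}E_kh_k\Big\|_{L^p_X}\le\kappa\Big\|\Big(\sum_{k=0}^Lh_k^r\Big)^{1/r}\Big\|_{L^p_X}.
\end{equation}
Then $\hh_p(X)\le(C\kappa)^{r'}$, with $C$ absolute.
\end{Lem}

\begin{proof}
Fix $L$, and let $H\in[1,L+1]$ be the norm of $M$ on $L^p_X(\{\pm1\}^L)$. Rubio de Francia's iteration $w=\sum_{j\ge0}(2H)^{-j}M^j|f|$ gives $w\ge|f|$, $\|w\|\le2\|f\|$ and $Mw\le2Hw$.

We argue for fixed $\omega$. Call $k$ a \textit{record} if $k=0$, or if $w_k>2w_{k'}$ where $k'$ is the preceding record. At a record, $w_k=\max_{i\le k}w_i$. At the last record, $Mw\le2w_k$.

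Let $k$ be a record and $\lambda\ge w_k$. Since $w_i\le2w_{i-1}$, stopping when $\lambda$ is first exceeded gives $E_k(w\one_{Mw>\lambda})\le2\lambda E_k\one_{Mw>\lambda}$. Integrating over $w_k\le\lambda\le2^Jw_k$, we get
$$
2Hw_k\ge E_k(Mw)\ge\tfrac12J\log2\;E_k\big(w\one_{Mw>2^Jw_k}\big).
$$
Choose $J=\lceil12H\rceil$, and let $h_k=w\one\{k\text{ is a record},\ Mw\le2^Jw_k\}$. Then $E_kh_k\ge w_k/2$ at records, so $Mf\le4\max_kE_kh_k$. At each point at most $J+1\le14H$ of the $h_k$ are nonzero. Thus \eqref{kappa} yields $H\le8\kappa(14H)^{1/r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThD}$(i)$]
We verify \eqref{kappa} with $r=2$ and $\kappa=\sqrt e\,\dd_p(X)$. Let $h=(\sum h_k^2)^{1/2}$. With new signs $\eta_0,\dots,\eta_L$, form the Salem-Zygmund product
$$
g=h\operatorname{Im}\prod_{k=0}^L(1+i\eta_kh_k/h),
$$
taken to be zero where $h=0$. Then $|g|\le\sqrt e\,h$ and $\EE_\eta(\eta_kg)=h_k$.

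Order the signs as $\eta_0,\eps_1,\eta_1,\dots,\eps_L,\eta_L$. The coefficient of $\eta_k$ in the resulting martingale is the conditional expectation of $\eta_kg$ given the earlier signs. Its average in $\eta$ is $E_kh_k$. Therefore $\max_kE_kh_k\le\EE_\eta Dg$, and Minkowski's inequality finishes the proof.
\end{proof}

\subsection{Optimality of the exponents}

The main point is the following.

\begin{Prop}\label{example}
For every integer $N\ge8$ there is a lattice norm on a space $X=\mathbb R^\Omega$, with $\Omega$ finite, such that $\dd_2(X)\le C\sqrt N$ and $\hh_p(X)\ge cN$ for all $p$.
\end{Prop}

We start from a weight whose martingale has very small relative jumps, a device familiar from Nazarov's counterexample to Sarason's conjecture (see \cite{KT}). We then place copies of it along a tree, at so many scales that no martingale can create large jumps in more than a small proportion of the copies. The proof takes three lemmas, in which all constants are absolute.

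Let $\eta=e^{-N}$. For independent uniform signs $z_1,z_2,\dots$, put
$$
F_a=\prod_{i=1}^a(1+\eta z_i),\qquad \sigma_a=\min\Big(e^N,\max_{0\le i\le a}F_i\Big),\qquad \Sigma_a=\EE(\sigma_d\mid z_1,\dots,z_a).
$$

\begin{Lem}\label{weight}
There is $d=d(N)$ such that $\EE\max_{0\le a\le d}\Sigma_a\ge cN^2$. Moreover,
$$
\sigma_a\le\Sigma_a\le(N+1)\sigma_a,\qquad \Sigma_a=\Sigma_{a-1}(1+\beta_az_a),
$$
where $\beta_a=\beta_a(z_1,\dots,z_{a-1})$ and $|\beta_a|\le\eta$.
\end{Lem}

\begin{proof}
Since $F_a\to0$ a.s., optional stopping shows that, for $\lambda\ge F_a$,
$$
F_a/(2\lambda)\le\PP\Big(\sup_{i\ge a}F_i>\lambda\Bigm|z_1,\dots,z_a\Big)\le F_a/\lambda .
$$
The upper bound gives $\Sigma_a\le\sigma_a+\int_{\sigma_a}^{e^N}F_a\,d\lambda/\lambda\le(N+1)\sigma_a$. Changing one sign multiplies $\sigma_d$ by at most $(1+\eta)/(1-\eta)$, whence $|\beta_a|\le\eta$.

For $d=\infty$ the lower bound gives $\Sigma_a\ge NF_a/4$ whenever $F_a\le e^{N/2}$. With $F^*=\sup_aF_a$, we also have
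$$
\EE\big(F^*\one_{F^*\le e^{N/2}}\big)\ge\int_1^{e^{N/2}}\Big(\frac1{2\lambda}-e^{-N/2}\Big)d\lambda\ge\frac N8 .
$$
So $\EE\sup_a\Sigma_a\ge N^2/32$ for $d=\infty$. Monotone convergence provides a finite $d$.
\end{proof}

Fix this $d$. Let $K$ be a large integer and $\ell=2(d+1)2^K$. Let $\mathcal T$ be the binary tree of words in $\pm1$ of length less than $\ell$. We take
$$
\Omega=\big\{(\nu,j,h):\ \nu\in\mathcal T,\ 1\le j\le K,\ h:\mathcal T\to\{\pm1\}\big\}.
$$
Its measure $\mu$ is the product of $\ell^{-1}$ times counting measure in $\nu$ and the uniform probabilities in $j$ and $h$. We regard subsets of $\mathcal T$ also as subsets of $\Omega$.

A \textit{subtree} is a set $U\subset\mathcal T$ that contains all ancestors of its elements. Given $(\nu,j)$, the nodes of \textit{level} $a$ are those $a2^j$ generations below $\nu$. For $1\le a\le d$, let $\Gamma_a(U)$ be the set of nodes of level $a$ that have a descendant of level $a+1$ in $U$. Let $B_U$ be the set of $(\nu,j,h)$ for which some $\Gamma_a(U)$ has more than one element.

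Outside $B_U$, the nonempty sets $\Gamma_a(U)$ are $\{\gamma_1\},\dots,\{\gamma_b\}$ for some $0\le b\le d$, and we define
$$
\sigma_U(\nu,j,h)=\sigma_b\big(h(\gamma_1),\dots,h(\gamma_b)\big).
$$
On $B_U$ we put $\sigma_U=1$. Observe that $U\subset U'$ implies $\sigma_U\le\sigma_{U'}$ outside $B_{U'}$.

\begin{Lem}\label{tree}
Every subtree $U$ satisfies $\mu(B_U)\le2d\,\mu(U)/K$.
\end{Lem}

\begin{proof}
Join each node of $U$ that is not a leaf to one child from which a longest descending path in $U$ starts. This partitions $U$ into paths. If $\xi$ has two children in $U$, let $\rho(\xi)$ be the number of nodes in the path that starts at the other child. Then $\sum_\xi\rho(\xi)\le\#U$.

Suppose that $\Gamma_a(U)$ contains two nodes. Their last common ancestor $\xi$ lies fewer than $d2^j$ generations below $\nu$, and $\rho(\xi)\ge2^j$. Hence the number of such pairs $(\nu,j)$ is at most $\sum_\xi\sum_{2^j\le\rho(\xi)}d2^j\le2d\,\#U$.
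\end{proof}

For $R\ge1$, call $u\in\mathbb R^\Omega$ an \textit{$R$-atom} if there is a subtree $U$ with
$$
\mu(U)\le R,\qquad |u|\le R\one_U,\qquad \int_\Omega\frac{u^2}{\sigma_U}\,d\mu\le1 .
$$
Let $Z_R$ be $\mathbb R^\Omega$ with the lattice norm whose unit ball is the convex hull of the $R$-atoms and the unit ball of $L^2(\mu)$. Then
\begin{equation}\label{ZR}
e^{-N/2}\|u\|_2\le\|u\|_{Z_R}\le\|u\|_2 .
\end{equation}

\begin{Lem}\label{step}
For every $R\ge1$ there are $R'\ge R$ and $K_0$, depending only on $R$ and $N$, such that for $K\ge K_0$ all dyadic martingales satisfy
$$
\|Dg\|_{L^2_{Z_{R'}}}\le C\sqrt N\,\|g\|_{L^2_{Z_R}} .
$$
\end{Lem}

\begin{proof}
Put $\delta=(4R^3d^2)^{-1}$ and $\delta_a=\delta^{d+1-a}$ for $1\le a\le d+1$. We take $R'=8R/\delta_1$ and $K_0=R^3d/\delta_1$. By Lemma \ref{extra}, it suffices to show that $\|Dg\|_{Z_{R'}}\le C\sqrt N$ with probability at least $1/2$ when $\|g\|_{Z_R}\le1$ everywhere.

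Write $g=g'+g''$, where $\|g''\|_2\le2$ and each value of $g'$ is an average of $2^q$ $R$-atoms, for some $q$. After appending $q$ further signs, we obtain $Dg\le Du+Dg''$. Here $\EE\|Dg''\|_2^2\le4$, and each value of $u=u(\eps_1,\dots,\eps_L)$ is an $R$-atom. Let $U$ be its random subtree, and define
$$
\pi_k(\nu)=\PP(\nu\in U\mid\CF_k),\qquad \pi^*=\max_k\pi_k,\qquad U'=\{\pi^*\ge\delta_1\}.
$$
Each $\pi_k$ decreases along branches, so $U'$ is a subtree, and it contains $U$. We have $|u|\le R\pi^*$ and $Du\le R\pi^*$. Doob's inequality gives $\EE\mu(U')\le R/\delta_1$.

\medskip
\textbf{Step 1: an almost symmetric walk.}
Fix $(\nu,j)$. For $1\le a\le d+1$, let $\tau_a\le\infty$ be the first time at which some node of level $a$ has $\pi_k\ge\delta_a$. These stopping times increase with $a$. If $\tau_{a+1}<\infty$, take the lexicographically first node responsible for it, let $\gamma_a$ be its ancestor of level $a$, and put $\zeta_a=h(\gamma_a)$. Otherwise put $\zeta_a=0$. Thus $\zeta_a$ is $\CF_{\tau_{a+1}}$-measurable. Let
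$$
m_a=\one_{0<\tau_a<\infty}\,\EE(\zeta_a\mid\CF_{\tau_a}),\qquad 1\le a\le d .
$$

Suppose $0<\tau_a<\infty$. As $\pi_k\le2\pi_{k-1}$, every node $\gamma$ of level $a$ has $\pi_{\tau_a}(\gamma)<2\delta_a$. To be chosen as $\gamma_a$ it must later reach $\delta_{a+1}$. Hence $\PP(\gamma_a=\gamma\mid\CF_{\tau_a})\le2\delta$. These probabilities do not depend on $h$, and the average of $m_a^2$ over $h$ is the sum of their squares, which is at most $2\delta$. Consequently, at every sample point, $\sum_a|m_a|>1$ for a proportion at most $2d^2\delta$ of the functions $h$.

Consider the random set and the random function
$$
\CB=B_{U'}\cup\Big\{\sum_a|m_a|>1\Big\}\subset\Omega,\qquad \mathcal E=R\pi^*\one_{\CB\cup(\Omega\setminus U')} .
$$
Doob's inequalities give $\EE(\pi^*)^2\le4\pi_0$ and $\EE((\pi^*)^2\one_{\pi^*<\delta_1})\le2\delta_1\pi_0$. Also $\int\pi_0\,d\mu\le R$. Together with Lemma \ref{tree}, this yields
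\begin{equation}\label{err}
\EE\|\mathcal E\|_2^2\le R^3\Big(\frac{2d}{\delta_1K}+8d^2\delta+2\delta_1\Big)\le5 .
\end{equation}

\textbf{Step 2: a weight with small jumps.}
For fixed $(\nu,j,h)$ define
$$
w=\Sigma_0\prod_{a\le d,\ \tau_a<\infty}\big(1+\beta_a(\zeta_1,\dots,\zeta_{a-1})(\zeta_a-m_a)\big),\qquad w_k=E_kw .
$$
The $a$-th factor is $\CF_{\tau_{a+1}}$-measurable. If $\tau_a>0$, it has conditional mean one given $\CF_{\tau_a}$. So, when $\tau_{a+1}>0$ and $\tau_a\le k\le\tau_{a+1}$,
$$
w_k=\Sigma_0\prod_{i<a}\big(1+\beta_i(\zeta_i-m_i)\big)\cdot\big(1+\beta_a(E_k\zeta_a-m_a)\big).
$$
The martingale $w_k$ is constant up to $\tau_1$ and from $\tau_{d+1}$ on. It follows that $|w_k-w_{k-1}|\le4\eta w_{k-1}$ for every $k$.

Let $b$ be the number of nonzero $\zeta_a$. If $\Gamma_a(U)\ne\emptyset$, then $a\le b$. If $a\le b$, then $\Gamma_a(U)\cup\{\gamma_a\}\subset\Gamma_a(U')$. Thus $\sigma_U\le\sigma_b(\zeta)\le\sigma_{U'}$ outside $B_{U'}$. When $\sum|m_a|\le1$, the partial products defining $w$ are comparable to the corresponding $\Sigma_a(\zeta)$, $a\le b$. By Lemma \ref{weight},
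\begin{equation}\label{comp}
\sigma_U\le Cw\quad\text{and}\quad w^*:=\max_kw_k\le CN\sigma_{U'}\qquad\text{outside }\CB .
\end{equation}

\textbf{Step 3: the estimate for $Du$.}
Let $u'=u\one_{\Omega\setminus\CB}$, $\phi_k=u'_k/w_k$ and $Q=\sum_kw_k|\phi_k-\phi_{k-1}|^2$. At each point of $\Omega$, $(\phi_k)$ is a martingale for the measure $w\,d\PP$. By orthogonality and \eqref{comp},
$$
\EE\int Q\,d\mu\le\EE\int\frac{(u')^2}{w}\,d\mu\le C .
$$
The identity $u'_k-u'_{k-1}=w_k(\phi_k-\phi_{k-1})+\phi_{k-1}(w_k-w_{k-1})$ shows that $Du'\le(w^*Q)^{1/2}+4\eta Mu$.

Set $v=\one_{U'\setminus\CB}\min(Du,(w^*Q)^{1/2})$. Then
$$
0\le v\le R\one_{U'},\qquad \int\frac{v^2}{\sigma_{U'}}\,d\mu\le CN\int Q\,d\mu,
$$
and
$$
0\le Du-v\le D(u\one_\CB)+4\eta Mu+\mathcal E .
$$
Since $|u\one_\CB|\le\mathcal E$ and $\|u\|_2^2\le e^N$, estimate \eqref{err} gives $\EE\|Du-v\|_2^2\le C$.

By Chebyshev's inequality, with probability at least $1/2$ we have $\mu(U')\le R'$ while $\int Q\,d\mu$, $\|Du-v\|_2$ and $\|Dg''\|_2$ are all at most $C$. On this event $v/(C\sqrt N)$ is an $R'$-atom, and so $\|Dg\|_{Z_{R'}}\le C\sqrt N$.
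\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
Let $R_0=e^N$ and $R_{s+1}=R_s'$ for $s<N$. These numbers do not depend on $K$. Choose $K\ge2de^N(R_N+1)$ so large that Lemma \ref{step} applies to all of them. Define
$$
\|u\|_X^2=\inf\Big\{\sum_{s=0}^N4^s\|u^{(s)}\|_{Z_{R_s}}^2:\ u=\sum_{s=0}^Nu^{(s)}\Big\}.
$$
Decompose the values of $g$ optimally, so that $Dg\le\sum_sDg^{(s)}$. For $s<N$, estimate $Dg^{(s)}$ in $Z_{R_{s+1}}$ by Lemma \ref{step}. Estimate $Dg^{(N)}$ in $Z_{R_0}$ by \eqref{ZR}, using $e^N\le4^N$. This gives $\dd_2(X)\le C\sqrt N$.

For $x\in\{\pm1\}^{\ell-1}$, let $U_x$ be the branch formed by the initial segments of $x$, and let $V_x$ consist of those of length less than $\ell/2$. At the points of $V_x$ all the sets $\Gamma_a(U_x)$ are singletons. If $u$ is an $R_N$-atom with subtree $U$, then $\sigma_U\le\sigma_{U\cup U_x}=\sigma_{U_x}$ on $V_x\setminus B_{U\cup U_x}$. Hence
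$$
\Big(\int_{V_x}|u|\,d\mu\Big)^2\le\int_{V_x}\sigma_U\,d\mu\le\Sigma_0+e^N\mu(B_{U\cup U_x})\le N+2 .
$$
The left side is at most $1$ if $\|u\|_2\le1$. By convexity and the Cauchy-Schwarz inequality in $s$,
\begin{equation}\label{dual}
\int_{V_x}|u|\,d\mu\le C\sqrt N\,\|u\|_X,\qquad u\in X .
\end{equation}

Now let $g(x)=\sigma_{U_x}\one_{U_x}$. Then $g(x)/\sqrt{N+1}$ is an $R_0$-atom, so $\|g(x)\|_X\le\sqrt{N+1}$. Fix $\nu\in V_x$ and $j$, and let $\gamma_a$ be the node of level $a$ on $U_x$. Let $0\le a<d$ and let $k$ be the length of $\gamma_a$. At least half of the branches through $\gamma_a$ miss $\gamma_{a+1}$. Thus the average of $E_kg(x)(\nu,j,h)$ over the values of $h$ off $U_x$ is at least $\frac12\Sigma_a(h(\gamma_1),\dots,h(\gamma_a))$. This is also true for $a=d$. By Jensen's inequality,
$$
\int_{V_x}Mg(x)\,d\mu\ge\tfrac14\,\EE\max_a\Sigma_a\ge cN^2 .
$$
By \eqref{dual}, $\|Mg(x)\|_X\ge cN^{3/2}$ for every $x$. Therefore $\hh_p(X)\ge cN$.
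\end{proof}

\begin{proof}[Proof of Theorem \ref{ThD}$(ii)$]
For $X_N$, combine Proposition \ref{example}, Lemma \ref{extra} and part $(i)$.

Let $Y_N=\ell^1(\{\pm1\}^N)$ and $g(\eps)=\one_{\{\eps\}}$. We have $Dg(\eps)\ge2^{k-N-1}$ at the $2^{N-k}$ points that first differ from $\eps$ in position $k$. So $\dd_p(Y_N)\ge N/2$. On the other hand, the weighted Doob inequality $\EE(Mf)^qw\le(q')^q\EE|f|^qMw$ and the duality argument of \cite{FS} give $\hh_p(\ell^q)\le pq'$ for $1<q\le p$. If $q'=\max(N,p')$, the $\ell^1$ and $\ell^q$ norms on $2^N$ points differ by a factor at most $2$. Hence $\hh_p(Y_N)\le CN$.
\end{proof}

\section{Proof of Theorem \ref{ThB}}

By Theorem \ref{ThD}, it is enough to prove the following.

\begin{Prop}\label{equiv}
For $\alpha>0$, $\;c_\alpha\dd_p(X)\le\|S_{*,\alpha}\|_{p,X,n}\le C_n\dd_p(X)$.
\end{Prop}

We first record some pointwise inequalities, for integers $k\ge1$:
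\begin{equation}\label{reduce}
S_{*,\alpha}\le CS_{*,k}\quad(k-1<\alpha<k),\qquad P_{*,k}\le CT_{*,0},\qquad P_{*,k}\le C\sum_{j=1}^kT_{*,j}.
\end{equation}
The first holds because $t^\alpha\int_0^\infty(t+s)^{-k}s^{k-\alpha-1}ds$ is a finite constant. The others follow by differentiating the two integrals in \eqref{sub}. The first two inequalities are also used in \cite{BCL}.

\subsection{The upper estimate}

Put
$$
K_t(x,y)=e^{(|x|^2-|y|^2)/p}\,t^k\partial_t^kT_t(x,y),\qquad s=\tanh(t/2).
$$

\begin{Lem}\label{kernel}
For every integer $k\ge0$,
$$
|K_t(x,y)|+\sqrt s\,|\nabla_yK_t(x,y)|\le C^ne^{-c(nt+s|x|^2)}s^{-n/2}e^{-c|x-y|^2/s}.
$$
If $k\ge1$ and $u=s(1+|x|^2)$, then $|\int K_t(x,y)\,dy|\le C_n\min(u,1/u)$.
\end{Lem}

\begin{proof}
With $Q_t=|x-y|^2/(4s)+s|x+y|^2/4$, we have
$$
e^{(|x|^2-|y|^2)/p}T_t(x,y)=\big(\pi(e^{2t}-1)\big)^{-n/2}\exp\Big(-Q_t+\big(\tfrac1p-\tfrac12\big)(|x|^2-|y|^2)\Big).
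$$
Note that $2Q_t\ge\big||x|^2-|y|^2\big|$ and $2Q_t\ge s(|x|^2+|y|^2)$.

Replace $t$ by a complex $z$ with $|z-t|\le\epsilon\min(t,1)$. Then $|\tanh(z/2)/s-1|\le C\epsilon$. For small $\epsilon=\epsilon(p)$, the real part of the exponent is therefore at most
$$
-(1-C\epsilon-|2/p-1|)Q_t\le-cQ_t .
$$
The gradient of the exponent in $y$ is at most $C(Q_t/s)^{1/2}$, and the prefactor is at most $C^ne^{-nt}s^{-n/2}$. Cauchy's estimates give the first assertion, since the resulting factor $(1+t)^k$ is absorbed by $e^{-nt/2}$.

The bound $C_n/u$ for the integral follows at once. For $u\le1/2$, use the Gaussian integral
$$
\int K_t(x,y)\,dy=t^k\partial_t^k\Big(A^{-n/2}e^{-(1-1/A)|x|^2/p'}\Big),\qquad A=1+\frac{e^{2t}-1}p .
$$
It is bounded by $C_nt^k(1+|x|^2)^k\le C_nu$.
\end{proof}

\begin{Lem}\label{grand}
Fix $c>0$. Let $\mathcal GF(x)$ be the pointwise supremum of $|\int\psi F|$ over all $C^1$ functions $\psi$ such that $\int\psi=0$ and, for some $\rho>0$,
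$$
|\psi(y)|+\rho|\nabla\psi(y)|\le\rho^{-n}e^{-c|x-y|^2/\rho^2}.
$$
Then $\mathcal G$ has norm at most $C_n\dd_p(X)$ on $L^p_X(\Rn,dx)$.
\end{Lem}

\begin{proof}
Let first $f$ be a function of independent blocks of signs $x_1,\dots,x_L$, with martingale differences $d_k(x_1,\dots,x_k)$ relative to the blocks. Take two independent copies $x_k^\pm$ of each block and new signs $\eps_k$. Put $x_k=x_k^{\eps_k}$ and $x_k'=x_k^{-\eps_k}$, so that $x$ and $x'$ are independent. Reveal the signs in the order $x_1^+,x_1^-,\eps_1,x_2^+,\dots$. The coefficient of $\eps_k$ then has modulus $\frac12|d_k-d_k'|$, where $d_k'=d_k(x_1,\dots,x_{k-1},x_k')$. Since $d_k'$ has mean zero in $x'$, we have $\EE_{x'}|d_k'|\le2\EE_{x'}|d_k-d_k'|$. Consequently
$$
\Big\|\max_k\EE\big(|d_k|\bigm|x_1,\dots,x_{k-1}\big)\Big\|_{L^p_X}\le4\dd_p(X)\|f\|_{L^p_X}.
$$

Now let $E_k$ denote averaging over the cubes of generation $k$ of a dyadic grid $\mathcal D$ in $\Rn$. Apply the last inequality on each large cube, with $k$ restricted to a residue class modulo $i$. By the Fatou property, $F\mapsto\sup_kE_k|E_{k+i}F-E_kF|$ has norm at most $4i\,\dd_p(X)$. Take $3^n$ grids such that each ball lies in a cube of comparable size from one of them \cite{LN}. Then
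$$
\mathcal G_0F=\sum_{\mathcal D}\sum_{i\ge1}2^{-i}\sup_kE_k|E_{k+i}F-E_kF|
$$
has norm at most $C_n\dd_p(X)$. It remains to see that $\mathcal G\le C_n\mathcal G_0$.

Suppose first that $\psi$ has integral zero, support in $B(x,\rho)$ and Lipschitz constant at most $\rho^{-n-1}$. Let $I\supset B(x,\rho)$ be a grid cube of comparable size, of generation $k$. The difference $E_{k+i}F-E_{k+i-1}F$ has mean zero on the cubes of generation $k+i-1$. Therefore
$$
\Big|\int\psi F\Big|\le C_n\sum_{i\ge1}\frac{2^{-i}}{|I|}\int_I|E_{k+i}F-E_{k+i-1}F|\le C_n\mathcal G_0F(x).
$$
For general $\psi$, take smooth cutoffs $\chi_l$ adapted to $B(x,2^l\rho)$, $l\ge0$. Choose constants $c_l$ so that $\psi_l=\chi_l(\psi-c_l)$ has integral zero, and put $\psi_{-1}=0$. Then $\psi_l-\psi_{l-1}$ is supported in $B(x,2^{l+1}\rho)$ and has Lipschitz constant at most $C_n\rho^{-n-1}e^{-c'4^l}$. We apply the previous case and sum over $l$.
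\end{proof}

\begin{proof}[Proof of the upper estimate in Proposition \ref{equiv}]
By \eqref{reduce} we need only treat $T_{*,k}$, $k\ge1$. Equivalently, we must bound $\sup_t|\int K_t(x,y)F(y)\,dy|$ on $L^p_X(\Rn,dx)$.

Subtract from $K_t(x,\cdot)$ a multiple of a standard bump on $B(x,\sqrt s)$ having the same integral. By Lemma \ref{kernel}, the difference contributes at most $C_n\mathcal GF(x)$, to which Lemma \ref{grand} applies. The bump contributes at most
$$
C_n\sum_{l\in\mathbb Z}\frac{4^{-|l|}}{|B_l|}\int_{B_l}|F|,\qquad B_l=B\Big(x,\frac{2^l}{1+|x|}\Big).
$$
The $X$-norm of this sum is bounded by $C_n$ times the scalar maximal function of $\|F\|_X$ at $x$.
\end{proof}

\subsection{The lower estimate}\label{lower}

\begin{Lem}\label{weyl}
Let $m$ be continuous on $[0,\infty]$ and $\chi\in C_c^\infty(\Rn)$. If $t\to0$ and $t|\xi|^2/2\to a\in[0,\infty]$, then
$$
\big\|(m(t\CA)-m(a))(\chi e^{i\xi\cdot x})\big\|_{L^2(\gamma_{-1})}\to0 .
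$$
\end{Lem}

\begin{proof}
Direct differentiation gives
$$
\big\|(t\CA-t|\xi|^2/2)(\chi e^{i\xi\cdot x})\big\|_{L^2(\gamma_{-1})}\le C_\chi t(1+|\xi|)=o(1+t|\xi|^2).
$$
The spectral measures of $t\CA$ for these vectors have constant total mass. By Chebyshev's inequality they concentrate at $a$.
\end{proof}

\begin{proof}[Proof of the lower estimate in Proposition \ref{equiv}]
We use Bourgain's lacunary transference \cite{Bo1}. Let $m(u)=u^\alpha e^{-u}$ if $S=T$, and $m(u)=u^{\alpha/2}e^{-\sqrt u}$ if $S=P$. Then $m(0)=m(\infty)=0$. For $f\in L^2_X(\Rn,\gamma_{-1})$ with finite dimensional range, $S_{*,\alpha}f\ge|m(t\CA)f|$ for every $t>0$.

Let $g$ be a dyadic martingale, $\phi=\operatorname{sgn}\cos$, and $G(\theta)=g(\phi(\theta_1),\dots,\phi(\theta_L))$ on $\mathbb T^L$. Let $B$ be the unit ball, and fix a smooth $\chi$ with $\one_{B/2}\le\chi\le\one_B$. For integers $\lambda\to\infty$ put
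$$
\theta_\lambda(x)=(\lambda x_1,\lambda^2x_1,\dots,\lambda^Lx_1),\qquad f_\lambda=\chi\cdot G\circ\theta_\lambda .
$$
By the Riemann-Lebesgue lemma, $\theta_\lambda$ becomes equidistributed in $\mathbb T^L$ under any integrable density.

Let $m_k$ be the Fourier multiplier on $\mathbb T^L$ whose symbol at $\nu\in\mathbb Z^L$ is $m(\nu_k^2)$ if $\nu_{k+1}=\dots=\nu_L=0$, and zero otherwise. We claim that
$$
m(2\lambda^{-2k}\CA)f_\lambda-\chi\cdot(m_kG)\circ\theta_\lambda\to0\quad\text{in }L^2_X(\Rn,\gamma_{-1}).
$$
For trigonometric polynomials in place of $G$, this is Lemma \ref{weyl}. For our $G$, writing $\eps_j=\phi(\theta_j)$, we have
$$
m_kG=v_k(\eps_1,\dots,\eps_{k-1})\,\psi(\theta_k),\qquad \psi(\theta)=\sum_{\nu\in\mathbb Z}m(\nu^2)\widehat\phi(\nu)e^{i\nu\theta}.
$$
Both $G$ and $m_kG$ are Riemann integrable and have finite dimensional range. So the claim follows by $L^2$ approximation and equidistribution.

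Put $Z=\big\|\max_k|v_k|\,|\psi(\theta_k)|\big\|_X$. We have shown that
\begin{equation}\label{transf}
\|S_{*,\alpha}f_\lambda(x)\|_X\ge\chi(x)Z(\theta_\lambda(x))-e_\lambda(x),\qquad e_\lambda\to0\text{ in measure}.
\end{equation}
The function $\psi$ is real, continuous and nonzero. Both $\psi$ and $\phi$ change sign under translation by $\pi$, so the variables $|\psi(\theta_k)|$ are independent of $\eps$. With normalized measure on $\mathbb T$, it follows that
\begin{equation}\label{Z}
\EE(Z\mid\eps)\ge\|\psi\|_1\|Dg\|_X,\qquad Z\le\|\psi\|_\infty\|Dg\|_X .
\end{equation}
Taking $L^p$ norms in \eqref{transf} and letting $\lambda\to\infty$, we obtain
\[
\|\psi\|_1\|Dg\|_{L^p_X}\le\|Z\|_p\le\|S_{*,\alpha}\|_{p,X,n}\|g\|_{L^p_X}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{ThA}}

Theorem \ref{ThB} gives $(a)\Rightarrow(b)$. The implications $(b)\Rightarrow(c)$ and $(e)\Rightarrow(d)$ are immediate. If $S=P$ or $\alpha\le1$, then $(a)\Rightarrow(e)$ is contained in \cite[Theorems 1.2 and 1.3]{BCL}.

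\medskip
$(a)\Rightarrow(d)$. By \eqref{reduce} and Lemma \ref{kernel} with $p=2$,
$$
S_{*,\alpha}f(x)\le C_ne^{-|x|^2/2}\mathcal M^X\big(e^{|\cdot|^2/2}f\big)(x).
$$
The function $e^{|\cdot|^2/2}f$ belongs to $L^1_X(\Rn,dx)$, so the weak type $(1,1)$ of $\mathcal M^X$ applies.

\medskip
$(c)$ or $(d)\Rightarrow(a)$. We keep the notation of Section \ref{lower} and use Banach's continuity principle. Either hypothesis makes $\|S_{*,\alpha}f(x)\|_X$ finite a.e. for every $f\in L^\infty_X(B)$. By the Fatou property, this function is the increasing limit of the norms of maxima over finite sets of rational times. Each of these depends continuously in measure on $f$. Hence, for fixed $\eta>0$, the sets
$$
\big\{f\in L^\infty_X(B):\ |\{x\in B:\|S_{*,\alpha}f(x)\|_X>j\}|\le\eta\big\},\qquad j\in\mathbb N,
$$
are closed, and they cover $L^\infty_X(B)$. Baire's theorem and sublinearity give a $K$ such that $|\{x\in B:\|S_{*,\alpha}f(x)\|_X>K\}|\le2\eta$ whenever $\|f\|_{L^\infty_X(B)}\le1$.

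Let $\|g\|_{L^\infty_X}\le1$. By \eqref{transf}, $\PP(Z>K+1)\le2\eta/|B/2|$. By \eqref{Z}, conditionally on $\eps$, we have $Z\ge\frac12\|\psi\|_1\|Dg\|_X$ with probability at least $\|\psi\|_1/(2\|\psi\|_\infty)$. If $\eta$ is small enough, independently of $g$, it follows that
$$
\PP\big(\|Dg\|_X>2(K+1)/\|\psi\|_1\big)\le1/2 .
$$
Lemma \ref{extra} gives $\dd_p(X)<\infty$, and Theorem \ref{ThD}$(i)$ gives $(a)$.\qed

\section{Proof of Theorem \ref{ThC}}

\subsection{The general upper estimates}

The lattice maximal operator of any $\sigma$-finite filtration has norm at most $\hh_p(X)$ on $L^p_X$ \cite[Lemma 3.4]{DKK}. Rota's theorem \cite[Chapter IV]{St} represents a symmetric Markov semigroup, at finitely many times, as one fixed conditional expectation of a martingale. Therefore $\|T_{*,0}\|_{p,X,n}\le\hh_p(X)$. The same bound holds on $L^p_X(\Rn,dx)$ for the maximal operator $W_*$ of the Euclidean heat semigroup $W_t=e^{t\Delta/2}$. By \eqref{reduce}, the estimate for $P_{*,\alpha}$ follows.

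\begin{Lem}\label{point}
For every integer $k\ge1$,
$$
T_{*,k}f(x)\le Cn^{k/2}T_{*,0}|f|(x)+e^{-|x|^2/p}W_*\big(e^{|\cdot|^2/p}|f|\big)(x).
$$
\end{Lem}

\begin{proof}
Lemma \ref{kernel} gives $|K_t(x,y)|\le C^ne^{-c(nt+s|x|^2)}W_{s/2c}(x-y)$. If $nt+s|x|^2\ge\Lambda n$, with $\Lambda=\Lambda(p,k)$ large, the factor in front of $W_{s/2c}$ is at most one. We may therefore assume that $t\le C$ and $t|x|^2\le Cn$.

Fix $x$ and $y$. Put $v=e^{2t}-1$, $Z=(y-e^tx)/\sqrt v$ and $H(t)=\log T_t(x,y)$. With $a=e^{2t}/v$ and $b=e^t/\sqrt v$,
$$
Z'=-aZ-bx,\qquad H'=a(2|Z|^2-n)+2b\,x\cdot Z .
$$
Here $ta\approx1$, $|a^{(j)}|\le C_jt^{-1-j}$ and $|b^{(j)}||x|\le C_j\sqrt n\,t^{-1-j}$.

Let $\zeta=|tH'(t)|/\sqrt n$. The formula for $H'$ implies $|Z(t)|^2\le Cn(1+\zeta)$. For $|t'-t|\le t/2$ we have $|Z(t')|\le C(|Z(t)|+\sqrt n)$. Repeated differentiation therefore gives
$$
|t^jH^{(j)}(t')|\le C_jn(1+\zeta),\qquad j\ge2 .
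$$
Since $n\le n^{j/2}$ for $j\ge2$, Fa\`a di Bruno's formula yields
$$
|t^k\partial_t^kT_t(x,y)|\le Cn^{k/2}(1+\zeta)^kT_t(x,y).
$$

Finally, let $t_\pm=t(1\pm\epsilon/\sqrt n)$ with $\epsilon$ a small constant. By Taylor's formula,
$$
\max_\pm H(t_\pm)-H(t)\ge\epsilon\zeta-C\epsilon^2(1+\zeta)\ge\epsilon\zeta/2-1 .
$$
Thus $(1+\zeta)^kT_t(x,y)\le C(T_{t_+}(x,y)+T_{t_-}(x,y))$. The times $t_\pm$ do not depend on $y$, so we may integrate against $|f|$.
\end{proof}

This proves $\|T_{*,k}\|_{p,X,n}\le Cn^{k/2}\hh_p(X)$ for integers $k\ge0$. If $k-1<\alpha<k$, split the Weyl integral at $\delta t$ and integrate by parts on $(\delta t,\infty)$. We get
$$
T_{*,\alpha}f\le C\big(\delta^{k-\alpha}T_{*,k}f+\delta^{k-1-\alpha}T_{*,k-1}f\big).
$$
The choice $\delta=n^{-1/2}$ gives the bound $Cn^{\alpha/2}\hh_p(X)$.

\subsection{UMD lattices}

Xu \cite[Theorem 2]{Xu} proved the following for an analytic semigroup $\{T_z\}$ of positive contractions on $L^p$ and a UMD lattice $X$: the operator $f\mapsto\sup_{|\arg z|<\vartheta}|T_zf|$ is bounded on $L^p_X$ for some $\vartheta>0$.

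We apply this to the heat semigroup on the disjoint union of all the spaces $(\Rn,\gamma_{-1})$, $n\ge1$. It is symmetric and Markovian, hence analytic. Cauchy's estimates and \eqref{reduce} give $\sup_n\|T_{*,\alpha}\|_{p,X,n}<\infty$. Proposition \ref{equiv} gives a lower bound independent of $n$. This proves $(i)$.

\subsection{Lattices that are not UMD}

The next lemma is the lattice-valued counterpart of the main result of \cite{Le}. We deduce it from Lemma \ref{self}.

\begin{Lem}\label{concave}
If $X$ has the Hardy-Littlewood property and is $q$-concave for some $1<q<\infty$, then $X$ is UMD.
\end{Lem}

\begin{proof}
Fix $r>q$, and take independent variables $\xi_k$ with $\PP(\xi_k\le t)=\exp(-t^{-r})$, $t>0$. They belong to $L^q$. For $a_k\ge0$, $\max_ka_k\xi_k$ has the law of $(\sum a_k^r)^{1/r}\xi_0$. In the $q$-concave lattice $L^q_X(\{\pm1\}^L)$ we obtain, for $h_k\ge0$,
$$
\EE\xi_0\,\Big\|\Big(\sum(E_kh_k)^r\Big)^{1/r}\Big\|\le\EE_\xi\Big\|M\Big(\max_k\xi_kh_k\Big)\Big\|\le C_X\Big\|\Big(\sum h_k^r\Big)^{1/r}\Big\| .
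$$
Since $X$ is order continuous, $X^*$ is its K\"othe dual. By duality, the corresponding $\ell^{r'}$ inequality holds in $L^{q'}_{X^*}$. This implies \eqref{kappa} for $X^*$ with exponents $q'$ and $r'$. So $X$ and $X^*$ both have the Hardy-Littlewood property. By the theorem of Bourgain and Rubio de Francia \cite{Bo2,RF}, this is equivalent to the UMD property of $X$.
\end{proof}

Assume now that $X$ is not UMD. By Lemma \ref{concave} it is not $q$-concave for any finite $q$. It therefore contains, for every $J$, disjoint positive vectors $e_1,\dots,e_J$ that are $2$-equivalent to the basis of $\ell^\infty_J$ \cite[Theorems 1.f.7 and 1.f.12]{LT}.

Let $\varphi$ be a trigonometric polynomial on $\mathbb T^n$, and let $\Phi=(-\Delta)^\alpha e^\Delta\varphi$. Choose $\theta^1,\dots,\theta^J$ so dense in $\mathbb T^n$ that $\max_j|\Phi(\theta+\theta^j)|\ge|\Phi(0)|/2$ for every $\theta$. Test $T_{*,\alpha}$ on the real and imaginary parts of
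$$
\chi(x)\sum_j\varphi(\lambda x+\theta^j)e_j
$$
at time $t=2\lambda^{-2}$, and let $\lambda\to\infty$. Lemma \ref{weyl} shows that
\begin{equation}\label{test}
\|T_{*,\alpha}\|_{p,X,n}\ge c\,|\Phi(0)|/\|\varphi\|_\infty .
\end{equation}

We take $\varphi(\theta)=\prod_{j=1}^n(1+in^{-1/2}\cos\theta_j)$. Then $\|\varphi\|_\infty\le\sqrt e$, and
$$
u(t):=e^{t\Delta}\varphi(0)=(1+in^{-1/2}e^{-t})^n .
$$
Fix an integer $k>\alpha$. There is $c_0>0$ such that $a^\alpha=c_0\int_0^\infty(1-e^{-as})^ks^{-1-\alpha}ds$ whenever $\operatorname{Re}a\ge0$. Hence
$$
\frac{\Phi(0)}{n^{\alpha/2}u(1)}=c_0\int_0^\infty\sum_{j=0}^k(-1)^j\binom kj\frac{u(1+js/\sqrt n)}{u(1)}\,\frac{ds}{s^{1+\alpha}} .
$$
On $[0,\infty)$ we have $1\le|u|\le\sqrt e$ and $|u^{(k)}|\le Cn^{k/2}$. So the sum is bounded by $C\min(1,s^k)$, uniformly in $n$. Moreover, $u(1+s/\sqrt n)/u(1)\to e^{-is/e}$ as $n\to\infty$. By dominated convergence, the right side tends to $(i/e)^\alpha\ne0$.

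Thus \eqref{test} gives $\|T_{*,\alpha}\|_{p,X,n}\ge cn^{\alpha/2}$ for large $n$. The remaining dimensions are covered by Proposition \ref{equiv}. This proves $(ii)$.\qed

\end{document}
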